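\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Optimal accuracies for inexact Krylov methods and the limits of preconditioning for functions of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many accurate matrix-vector products are needed to compute $f(A)\bv v$ when the field of values of $A$ lies in a convex set on which $f$ is analytic. The answer is given by the singular values of Hankel matrices of Faber coefficients. The lower bound holds for every algorithm, even one that knows an approximation of $A$ explicitly. A single Krylov recurrence with error feedback attains it at all accuracies at once, up to constant factors and a logarithmic number of digits per product. It follows that a good approximation of $A$ improves the worst-case convergence factor if and only if the nearest singularities of $f$ are poles. For $A^{-\alpha}\bv v$ with condition number $\kappa$ and tolerance $\tau\to0$, the optimal total number of digits has order $\log^2\kappa\,\log^2(1/\tau)$, against $\sqrt\kappa\,\log^2(1/\tau)$ for the usual relaxation.
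\end{abstract}

\section{Introduction}

The action $f(A)\bv v$ of a function of a large matrix on a unit vector is usually approximated in a Krylov subspace, by means of products with $A$; see \cite{higham}. Often these products come from an inner iteration, a fast summation method or low precision arithmetic. A \emph{product of accuracy $\eps$} returns
$$
A\bv z+\bv w,\qquad \|\bv w\|\le\eps\|\bv z\|,
$$
and it becomes more expensive as $\eps$ decreases. One would like to know which accuracies are needed for a final error of at most $\tau$.

For linear systems, Bouras and Frayss\'e \cite{BF} observed that the accuracy can be relaxed as the iteration converges. This was explained in \cite{SS,ES}; see also \cite{GSTT}. Pozza and Simoncini \cite{PS} carried the idea over to functions of non-Hermitian matrices, and the exponential was also studied in \cite{DS}. The analysis in \cite{PS} uses Faber series to bound the decay of the entries of a function of the Arnoldi Hessenberg matrix, and so controls the gap between the true and the computed residual of an associated differential equation. If the Arnoldi error decays like $\rho^{-j}$, the resulting rule is
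\begin{equation}\label{eq:geom}
\eps_j\approx\tau\rho^{\,j},
\end{equation}
apart from polynomial factors and an upper cap.

Such rules are sufficient conditions for one particular method. They do not tell us what is necessary. For linear systems \eqref{eq:geom} is wasteful, since iterative refinement needs only a few accurate products. Refinement relies on a defining equation, as does its recent use for the dense square root \cite{GKS}, and no such equation is available for a general $f(A)\bv v$. Preconditioning meets the same obstacle. An approximation $A_0$ of $A$ is the basic tool for linear systems, whereas the accelerations proposed for $f(A)\bv v$ use polynomials in $A$ or shifted solves with $A$ itself \cite{EH,FRST,RH}. The two problems are closely related, because $A_0\bv z$ is a product of accuracy $\|A-A_0\|$. The lower bounds known to us \cite{NY,CDLLN,DEM} concern exact products without such side information, and they are expressed in terms of polynomial approximation.

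Here we answer both questions, for every convex enclosure $E$ of the field of values and every $f$ analytic on $E$. Let $b_j$ be the Faber coefficients of the second kind of $f$, and let $\Gamma_s=(b_{s+i+j+1})_{i,j\ge0}$. The governing quantity is the least integer $s=\mu(K)$ such that
\begin{equation}\label{eq:intro}
\sum_{j\ge1}\log_+\frac{\sigma_j(\Gamma_s)}{K\tau}\le s\log K,
\end{equation}
where $\sigma_j$ denotes the $j$th largest singular value. We show that every algorithm needs $\mu(K)$ products more accurate than about $1/K$ (Corollary~\ref{cor:lower}). We then give one algorithm which, for all $K$ simultaneously, makes at most $18\mu(K)$ products more accurate than about $1/K^2$ (Theorem~\ref{thm:upper}). The word ``about'' hides a factor $\log K$ and a power of the degree needed to approximate $f$.

Two consequences can be stated without \eqref{eq:intro}. First, if one of the singularities of $f$ nearest to $E$ is not a pole, then no approximation $A_0$ of fixed accuracy improves on the worst-case convergence factor of the Arnoldi method (Corollary~\ref{cor:rate}). This applies to $z^{-1/2}$, $\log z$ and $e^{-\sqrt z}$. Second, for $A^{-\alpha}\bv v$ with $A$ Hermitian positive definite of condition number $\kappa$, and $L=\log(1/\tau)$, the necessary and sufficient number of products more accurate than $e^{-k}$ has order
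$$
\frac{L^2}{k}\,\log\Bigl(1+\frac{k\sqrt\kappa}{L}\Bigr)
$$
for $\log(\kappa L)\lesssim k\lesssim L$ (Corollary~\ref{cor:frac}). The rule \eqref{eq:geom} asks for about $\sqrt\kappa\,(L-k)/2$ such products.

Several of our tools are borrowed. Hiding part of a matrix from an algorithm by an adaptive or random rotation goes back to \cite{NY,WS}, and our test matrix is built from the creation operators of a Fock space. Error feedback through a triangular factor is noise shaping, as used in quantization \cite{CGKSY}. Counting updates by a determinant is familiar from online learning \cite{APS}, and bounding Hankel singular values by small rational functions is standard \cite{BT}. The determinant inequality of Lemma~\ref{lem:det} and the resulting characterization appear to be new.

Section~\ref{sec:lower} introduces the Faber expansion and proves the lower bound. Section~\ref{sec:upper} presents the algorithm, proves its optimality and treats fractional powers. Section~\ref{sec:concl} contains closing remarks, and the more technical proofs are collected in the appendix.

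\section{Lower bounds for functions of inexactly known matrices}\label{sec:lower}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $W(A)$ for the field of values. Rows and columns are numbered from $0$.

Let $E\subset\CC$ be compact and convex, with more than one point. After scaling, the conformal map from $\{|w|>1\}$ onto the exterior of $E$ is
$$
\psi(w)=w+c_0+c_1w^{-1}+c_2w^{-2}+\cdots .
$$
Accuracies are thus measured in units of the logarithmic capacity of $E$. By convexity $w\psi'(w)$ is starlike, so Clunie's coefficient bound \cite{clunie} gives $|c_j|\le 2/(j(j+1))$ for $j\ge1$. Splitting the following sum at $j=\lceil1/t\rceil$, we obtain
\begin{equation}\label{eq:omega}
\omega(t):=t+\sum_{j\ge1}|c_j|\min(2,jt)\le t\,\bigl(7+2\log(1/t)\bigr),\qquad 0<t\le1 .
\end{equation}
For $E=[-2,2]$ we have $\psi(w)=w+1/w$ and $\omega(t)=2t$.

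The Faber polynomials of the second kind \cite{suetin} are defined by $(\psi(w)-z)^{-1}=\sum_{j\ge0}P_j(z)w^{-j-1}$, or equivalently by
\begin{equation}\label{eq:rec}
P_0=1,\qquad P_{j+1}(z)=zP_j(z)-\sum_{l=0}^jc_lP_{j-l}(z).
\end{equation}
For $z\in E$ the function $\sum_j P_j(z)\zeta^{j+1}$ is univalent in the unit disk, so $|P_j(z)|\le j+1$ by \cite{branges}. The Crouzeix--Palencia inequality $\|g(A)\|\le(1+\sqrt2)\max_{W(A)}|g|$ of \cite{CP} then yields
\begin{equation}\label{eq:Pbound}
\|P_j(A)\|\le3(j+1)\qquad\text{whenever }W(A)\subset E .
\end{equation}
If $f$ is analytic in a neighborhood of $E$, Cauchy's formula gives
\begin{equation}\label{eq:bj}
f=\sum_{j\ge0}b_jP_j,\qquad b_j=\frac1{2\pi i}\int_{|w|=1+\delta}\frac{f(\psi(w))\,\psi'(w)}{w^{j+1}}\,dw
\end{equation}
for small $\delta>0$, and the $b_j$ decay geometrically.

\begin{defi}\label{def:N}
Consider deterministic algorithms that know $f$, $E$, $\bv v$ and a matrix $A_0$, and that may compute $N$ exact products of $A$ with adaptively chosen vectors. All other operations are free. The worst-case error of such an algorithm is the supremum of its error over all matrix orders, all unit vectors $\bv v$, and all pairs with $W(A),W(A_0)\subset E$ and $\|A-A_0\|\le\eps$. We let $\err_N(\eps)$ be the infimum of the worst-case error, and $\cN(\eps,\tau)$ the least $N$ for which some algorithm has worst-case error at most $\tau$.
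\end{defi}

This definition also covers inexact products. An algorithm that always achieves error $\tau$ from inexact products must, in the worst case, make at least $\cN(\eps,\tau)$ products more accurate than $\eps$. Indeed, $A_0\bv z$ is an admissible reply to each of its other products.

\begin{theorem}\label{thm:lower}
Let $0<t\le1$ and $\omega(t)\le\eps$. Put $\gamma=(1+t^2)^{-1/2}$, $\beta_j=\gamma^jb_j$ and $\widetilde\Gamma_N=(\beta_{N+i+j+1})_{i,j\ge0}$. Then for all $N\ge0$ and $r\ge1$,
$$
\err_N(\eps)\ \ge\ t\,\Bigl(\frac t{\sqrt2}\Bigr)^{N/r}\Bigl(\sigma_1(\widetilde\Gamma_N)\cdots\sigma_r(\widetilde\Gamma_N)\Bigr)^{1/r}.
$$
\end{theorem}

The proof measures what is still unknown by a sum of minors, and shows that one product cannot reduce this sum by much. For a matrix $B$ with columns $0,\dots,m-1$, let $D_r(B,s)$ be the sum of the squared moduli of all $r\times r$ minors taken from the columns $s,\dots,m-1$. By the Cauchy--Binet formula this is the $r$th elementary symmetric function of the squared singular values of that submatrix. In particular it depends only on $B^*B$. For a row $g=(g_0,\dots,g_{m-1})$ put $g^{[a]}=(g_a,\dots,g_{m-1},0,\dots,0)$, again of length $m$.

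\begin{lemma}\label{lem:det}
Let $B'$ be obtained from $B$ by replacing one row $g$ with the rows $tg^{[1]},\dots,tg^{[m-1]}$, where $0<t\le1$. Then $D_r(B',s-1)\ge\frac12t^2D_r(B,s)$ for all $r,s\ge1$.
\end{lemma}

\noindent The lemma is proved in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \eqref{eq:Pbound}, replacing $f$ with a long partial sum of \eqref{eq:bj} changes both sides arbitrarily little. We may therefore assume that $b_j=0$ for $j>m$, where $m\ge1$. Put $d=m+1$.

\emph{Step 1: the matrix.}
For a contraction $V$ let $\psi[V]=V+c_0I+\sum_{j\ge1}c_jV^{*j}$. If $U$ is a unitary dilation of $V$, then $\psi[V]$ is a compression of the normal operator $\psi(U)$, whose spectrum lies in $E$. Hence $W(\psi[V])\subset E$. Moreover $\|\psi[V]-\psi[S]\|\le\omega(t)$ for contractions with $\|V-S\|\le t$.

Let $M_0=\CC$, $M_{k+1}=M_k\otimes\CC^d$ and $M=M_0\oplus\dots\oplus M_{N+m}$. We define two operators on $M\otimes\CC^d$. The first is $S=I\otimes S_d$, where $S_d\bv e_j=\bv e_{j+1}$ for $j<m$ and $S_d\bv e_m=0$. The second, $C$, maps $M_k\otimes\CC^d$ isometrically onto $M_{k+1}\otimes\bv e_0$ for $k<N+m$, and vanishes on $M_{N+m}\otimes\CC^d$. Let $\bv u_0$ be a unit vector in $M_0$ and set
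$$
\bv v=\bv u_0\otimes\bv e_0,\qquad V=\gamma(S+tC),\qquad \widehat A=\psi[V].
$$
The ranges of $S$ and $C$ are orthogonal to each other and to $\bv v$. Hence $V$ is a contraction, $V^*\bv v=0$, and $\|V-S\|^2\le2-2\gamma\le t^2$. For $j<m$ both $S$ and $C$ preserve the norm of $V^j\bv v$, so $V^*V^{j+1}\bv v=V^j\bv v$. It follows that $\bv v,V\bv v,\dots,V^m\bv v$ are orthonormal, and that $\widehat AV^j\bv v=V^{j+1}\bv v+\sum_{l\le j}c_lV^{j-l}\bv v$ for $j<m$. Comparison with \eqref{eq:rec} gives
$$
f(\widehat A)\bv v=\sum_{j=0}^mb_jV^j\bv v .
$$

\emph{Step 2: the unexplored part of the solution.}
Call an orthonormal sequence $\bv q_1,\dots,\bv q_N$ \emph{admissible} if $\bv q_i\in\cF_{i-1}$ for every $i$, where
$$
C\bv q_i=\bv u_i\otimes\bv e_0,\qquad F_i=\spn\{\bv u_0,\dots,\bv u_i\},\qquad \cF_i=F_i\otimes\CC^d .
$$
By induction $F_i\subset M_0\oplus\dots\oplus M_i$, so $\bv u_0,\dots,\bv u_N$ are orthonormal. Let $Q_i$ be the orthogonal projector onto $\spn\{\bv q_1,\dots,\bv q_i\}$, and put $T_i=S+tCQ_i$. We have $C^*(\bv u_l\otimes\bv e_0)=\bv q_l$ for $l\ge1$, while $C^*$ annihilates the other basis vectors $\bv u_l\otimes\bv e_j$. Thus $\cF_i$ is invariant under $V^*$, and the orthogonal projector $\Pi$ onto $\cF_N$ satisfies $\Pi V=\gamma T_N\Pi$.

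For $j\ge-1$ let $\widehat{\bv y}_j=\sum_{l\ge0}b_{j+l+1}(\gamma T_N)^l\bv v$. Then $\widehat{\bv y}_{-1}=\Pi f(\widehat A)\bv v$, $\widehat{\bv y}_m=0$, and $\widehat{\bv y}_{j-1}=b_j\bv v+\gamma T_N\widehat{\bv y}_j$. For $j\ge0$ the vector $\widehat{\bv y}_j$ has no component in $M\otimes\bv e_m$, and therefore
$$
\|\widehat{\bv y}_{j-1}\|^2=|b_j|^2+\|\widehat{\bv y}_j\|^2-\gamma^2t^2\|(I-Q_N)\widehat{\bv y}_j\|^2 .
$$
Summing over $j$ and using $\|f(\widehat A)\bv v\|^2=\sum|b_j|^2$, we find
\begin{equation}\label{eq:hidden}
\|(I-\Pi)f(\widehat A)\bv v\|^2=\gamma^2t^2\sum_{j=0}^{m-1}\|(I-Q_N)\widehat{\bv y}_j\|^2\ge t^2\|B_N\|_F^2 .
\end{equation}
Here $B_i=(I-Q_i)Y_i$, and $Y_i$ has the columns $\sum_{l\ge0}\beta_{j+l+1}T_i^l\bv v$ for $0\le j<m$. The inequality holds because column $j$ of $Y_N$ is $\gamma^{j+1}\widehat{\bv y}_j$.

\emph{Step 3: the effect of one product.}
We have $T_i=T_{i-1}+t(\bv u_i\otimes\bv e_0)\bv q_i^*$ and $T_i^a(\bv u_i\otimes\bv e_0)=\bv u_i\otimes\bv e_a$. Hence
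$$
T_i^l\bv v=T_{i-1}^l\bv v+t\sum_{a=0}^{l-1}(\bv u_i\otimes\bv e_a)\,\bv q_i^*T_{i-1}^{l-1-a}\bv v .
$$
With $g=\bv q_i^*Y_{i-1}=\bv q_i^*B_{i-1}$ this gives
$$
B_i=(B_{i-1}-\bv q_ig)+t\sum_{a=0}^{m-2}(\bv u_i\otimes\bv e_a)\,g^{[a+1]} .
$$
The vectors $\bv u_i\otimes\bv e_a$ are orthogonal to $\cF_{i-1}$, which contains $\bv q_i$ and the columns of $B_{i-1}$. In a suitable orthonormal basis, $B_i$ therefore arises from $B_{i-1}$ as in Lemma~\ref{lem:det}. Up to zero rows and columns, the columns of $B_0$ from the $N$th on form $\widetilde\Gamma_N$. Applying the lemma $N$ times, we get
\begin{equation}\label{eq:BN}
\|B_N\|_F^{2r}\ge D_r(B_N,0)\ge(t^2/2)^ND_r(B_0,N)\ge(t^2/2)^N\prod_{j=1}^r\sigma_j(\widetilde\Gamma_N)^2
\end{equation}
for every admissible sequence.

\emph{Step 4: an arbitrary algorithm.}
Take $D$ large, and give the algorithm $A_0=\psi[I_D\otimes S_d]$ on $\CC^D\otimes\CC^d$. For an isometry $J:M\to\CC^D$ write $\widehat J=J\otimes I$. Let $A$ equal $\widehat J\widehat A\widehat J^*$ on the range of $\widehat J$, and $A_0$ on its orthogonal complement. By Step 1, $W(A),W(A_0)\subset E$ and $\|A-A_0\|\le\eps$. We fix $J\bv u_0$, give the algorithm the vector $\widehat J\bv v$, and define the rest of $J$ as it runs.

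Suppose that $J$ is defined on $F_{i-1}$ when the algorithm asks for its $i$th product $A\bv z$. Let $\widehat J\bv z'$, with $\bv z'\in\cF_{i-1}$, be the orthogonal projection of $\bv z$ onto $\widehat J\cF_{i-1}$. Choose $\bv q_i\in\cF_{i-1}$ so that $\bv q_1,\dots,\bv q_i$ are orthonormal and their span contains $\bv z'$. Then $\widehat A\bv z'\in\cF_i$. We define $J\bv u_i$ and reply
\begin{equation}\label{eq:reply}
\widehat J\widehat A\bv z'+A_0(\bv z-\widehat J\bv z').
\end{equation}
This equals $A\bv z$ provided that $\bv z$ is orthogonal to $J(M\ominus F_{i-1})\otimes\CC^d$. Every vector lies in $Z\otimes\CC^d$ for some $Z\subset\CC^D$ of dimension at most $d$. For large $D$ we can therefore choose each $J\bv u_i$ orthogonal to the subspaces $Z$ of all vectors presented so far. At the end we choose $J(M\ominus F_N)$ in the same way, counting the output among these vectors. Then all replies are correct, and the error is at least $\|(I-\Pi)f(\widehat A)\bv v\|$. The theorem follows from \eqref{eq:hidden} and \eqref{eq:BN}.
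\end{proof}

We now fix a tolerance $\tau>0$. From here on, $m$ denotes the least positive integer with
\begin{equation}\label{eq:m}
\sum_{j>m}(j+1)|b_j|\le\tau/6,
\end{equation}
and $p=\sum_{j\le m}b_jP_j$. Let $\widehat\Gamma_s$ be the matrix $\Gamma_s=(b_{s+i+j+1})_{i,j\ge0}$ with the $b_j$ for $j>m$ replaced by zero. Then
\begin{equation}\label{eq:trunc}
\|f(A)-p(A)\|\le\tau/2,\qquad\|\Gamma_s-\widehat\Gamma_s\|\le\tau/6 .
\end{equation}

\begin{defi}\label{def:mu}
For $K\ge2$, let $\mu(K)$ be the least integer $s\ge0$ such that
\begin{equation}\label{eq:mu}
\sigma_1(\Gamma_s)\cdots\sigma_r(\Gamma_s)\le K^s(K\tau)^r\qquad\text{for all }r\ge1 .
\end{equation}
\end{defi}

Condition \eqref{eq:mu} is equivalent to \eqref{eq:intro}, and it is preserved when $s$ or $K$ increases. By \eqref{eq:trunc} we have $\mu(K)\le m$, and $\mu(K)=0$ for large $K$.

\begin{cor}\label{cor:lower}
If $K\ge6\sqrt m$ and $\eps\ge\omega(4/K)$, then $\cN(\eps,\tau)\ge\mu(K)$.
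\end{cor}

\begin{proof}
Suppose that $N<\mu(K)$ products suffice. Then \eqref{eq:mu} fails for $s=N$ and for $r$ equal to the number of singular values of $\Gamma_N$ above $K\tau$. The same algorithm computes $p(A)\bv v$ with error at most $3\tau/2$. Apply Theorem~\ref{thm:lower} to $p$ with $t=4/K$, so that $t^2\le1/(2m)$ and $\gamma^{2m}\ge1/2$. The matrix $\widetilde\Gamma_N$ of $p$ is a two-sided diagonal scaling of $\widehat\Gamma_N$. Hence, for $j\le r$,
$$
\sigma_j(\widetilde\Gamma_N)\ge\gamma^{2m}\sigma_j(\widehat\Gamma_N)\ge\tfrac12\bigl(\sigma_j(\Gamma_N)-\tau/6\bigr)\ge\tfrac5{12}\sigma_j(\Gamma_N).
$$
The theorem now gives $\prod_{j\le r}\sigma_j(\Gamma_N)\le(\sqrt2/t)^N(3.6\,\tau/t)^r<K^N(K\tau)^r$, a contradiction.
\end{proof}

\begin{rem}
If $E$ is a real interval, the matrices $A$ and $A_0$ above are Hermitian. If $E$ is an ellipse, then $c_j=0$ for $j\ge2$, so also $\widehat A^*\bv z'\in\cF_i$ in Step 4. In that case the bounds hold even when products with $A^*$ are allowed.

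Randomization does not help either, provided that the products are limited to some accuracy $\eps_*>0$, however small, that does not depend on the matrix order. To see this, draw $J$ uniformly among the isometries with the prescribed value $J\bv u_0$, and use the replies \eqref{eq:reply}. Given the random bits of the algorithm and $J|_{F_{i-1}}$, the rest of $J$ is a uniformly distributed isometry into $(JF_{i-1})^\perp$. So the component of the next vector $\bv z$ in $J(M\ominus F_{i-1})\otimes\CC^d$ has expected squared norm at most $\|\bv z\|^2\dim M/(D-N-1)$. The same holds for the output. As $D\to\infty$, with probability tending to one, all replies have accuracy $\eps_*$ and the error is at least the bound of Theorem~\ref{thm:lower} less $o(1)$.
\end{rem}

Let $G_R$ be the interior of the curve $\{\psi(w):|w|=R\}$. Denote by $\rho$ the supremum of all $R$ such that $f$ continues analytically to $G_R$, and by $\rho_*\ge\rho$ the corresponding supremum for meromorphic continuation. The Arnoldi approximation converges with asymptotic factor at most $1/\rho$ \cite{BR}, as do the partial sums of \eqref{eq:bj}.

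\begin{cor}\label{cor:rate}
Let $q(\eps)=\limsup_{N\to\infty}\err_N(\eps)^{1/N}$. Then
$$
\frac1{\rho_*}\le q(\eps)\le\frac1\rho\quad\text{for every }\eps>0,\qquad\text{and}\qquad\lim_{\eps\to0}q(\eps)=\frac1{\rho_*}.
$$
\end{cor}

\noindent We prove this in the appendix. For finite $\rho$, it says that some approximation $A_0$ of fixed accuracy improves the convergence factor if and only if all singularities of $f$ on $\partial G_\rho$ are poles. For example, let $E$ lie in the open right half-plane and let $f$ be $z^{-1/2}$, $\log z$ or $e^{-\sqrt z}$. Then $\rho_*=\rho$, and $q(\eps)=1/\rho$ for every $\eps>0$, even though $f(A_0)$ and all resolvents of $A_0$ are available at no cost.

\section{Optimal accuracies for inexact Krylov methods}\label{sec:upper}

We run the recurrence \eqref{eq:rec} with vectors $\bv g_j$ in place of the products $A\bv x_j$:
\begin{equation}\label{eq:alg}
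\bv x_0=\bv v,\qquad\bv x_{j+1}=\bv g_j-\sum_{l=0}^jc_l\bv x_{j-l}\quad(0\le j<m),\qquad\bv y=\sum_{j=0}^mb_j\bv x_j .
\end{equation}
Let $\Delta$ have the columns $\boldsymbol\delta_j=\bv g_j-A\bv x_j$, and let $\widehat\Gamma$ be the leading $m\times m$ block of $\widehat\Gamma_0$. By linearity,
\begin{equation}\label{eq:errors}
\bv x_j=P_j(A)\bv v+\sum_{l<j}P_{j-1-l}(A)\boldsymbol\delta_l,\qquad
\bv y-p(A)\bv v=\sum_{i<m}P_i(A)\,\Delta\widehat\Gamma\bv e_i .
\end{equation}
Bounding the contribution of each $\boldsymbol\delta_l$ separately leads to a rule of the form \eqref{eq:geom}. However, only the product $\Delta\widehat\Gamma$ has to be small, so later errors can be made to cancel earlier ones. To arrange this, factor
\begin{equation}\label{eq:R}
I+\tau^{-2}\,\widehat\Gamma\widehat\Gamma^*=RR^*,\qquad R=[\bv r_0,\dots,\bv r_{m-1}]\ \text{upper triangular}.
\end{equation}
Write $X=[\bv x_0,\dots,\bv x_{m-1}]$ and $X_j=[\bv x_0,\dots,\bv x_j]$. At step $j$ the vector $X\bv r_j$ is known, since it involves only $X_j$. We compute an approximation $\bv a_j$ of $AX\bv r_j$, and define $\bv g_j$ by
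\begin{equation}\label{eq:feedback}
\sum_{i\le j}R_{ij}\,\bv g_i=\bv a_j .
\end{equation}

\begin{lemma}\label{lem:error}
Let $W(A)\subset E$ and $\theta=1/(100m^4)$. If $\|\bv a_j-AX\bv r_j\|\le4\sqrt m\,\theta\,\|X_j\|_F$ for all $j$, then $\|\bv y-f(A)\bv v\|\le\tau$.
\end{lemma}

\begin{proof}
Let $\Omega$ have the columns $\bv w_j=\bv a_j-AX\bv r_j$, so that $\Delta=\Omega R^{-1}$. By \eqref{eq:R}, $\|R^{-1}\|\le1$ and $\|R^{-1}\widehat\Gamma\|\le\tau$. We show by induction that $\|\bv w_j\|\le1/(6m^2)$. Assume this for all indices below $j$. Since $R^{-1}$ is upper triangular, $\sum_{l<j}\|\boldsymbol\delta_l\|^2\le\sum_{l<j}\|\bv w_l\|^2$, and so $\sum_{l<j}\|\boldsymbol\delta_l\|\le1/6$. Then \eqref{eq:Pbound} and \eqref{eq:errors} give $\|\bv x_i\|\le4m$ for $i\le j$. Hence $\|\bv w_j\|\le16m^2\theta\le1/(6m^2)$. Finally,
$$
\|\bv y-p(A)\bv v\|\le3m^{3/2}\|\Delta\widehat\Gamma\|_F\le3m^{3/2}\tau\|\Omega\|_F\le\tau/2,
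$$
and \eqref{eq:trunc} completes the proof.
\end{proof}

The columns $\bv r_j$ can have norm of order $1/\tau$, so computing each $\bv a_j$ directly would require full accuracy. The saving comes from the fact that most columns are close to the span of a few earlier ones. Given a threshold $T$, go through $\bv r_0,\bv r_1,\dots$ in order, and \emph{select} a column if its distance from the span of the columns already selected exceeds $T$.

\begin{lemma}\label{lem:count}
For $K\ge2$ and $T=2K^2$, at most $3\mu(K)$ columns are selected.
\end{lemma}

\begin{proof}
Put $s=\mu(K)$. Suppose that $n_1$ columns with index below $s$ and $n_2$ columns with index at least $s$ are selected; we may assume $n_2\ge1$. The first $n_1$ span a subspace $U$ of $\spn\{\bv e_0,\dots,\bv e_{s-1}\}$. Project the other $m-n_1$ columns of $R$ onto $U^\perp$. In an orthonormal basis of $U^\perp$ that ends with $\bv e_s,\dots,\bv e_{m-1}$, they form a square block upper triangular matrix $Z$. Its first diagonal block has order $s-n_1$ and columns of norm at most $T$. Its second diagonal block is the trailing block $R_s$ of $R$, of order $m-s$. By Hadamard's inequality,
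$$
|\det Z|\le T^{s-n_1}|\det R_s| .
$$
The matrix $ZZ^*$ is the compression of $RR^*$ to $U^\perp$. So $ZZ^*\succeq I$, and $R_sR_s^*$ is a principal submatrix of $ZZ^*$. Therefore $\sigma_j(Z)\ge\sigma_j(R_s)$ for $j\le m-s$, and the remaining singular values of $Z$ are at least $1$. The $n_2$ selected columns of $Z$ span a parallelepiped of volume at least $T^{n_2}$. Consequently
$$
T^{n_2}\le\prod_{j\le n_2}\sigma_j(Z)\le\frac{|\det Z|}{\prod_{n_2<j\le m-s}\sigma_j(R_s)}\le T^{s-n_1}\prod_{j\le n_2}\sigma_j(R_s).
$$
By \eqref{eq:R} and \eqref{eq:trunc},
$$
\sigma_j(R_s)^2=1+\frac{\sigma_j(\widehat\Gamma_s)^2}{\tau^2}\le T\max\Bigl(1,\frac{\sigma_j(\Gamma_s)}{K\tau}\Bigr)^2 .
$$
Hence \eqref{eq:mu} bounds the last product by $T^{n_2/2}K^s\le T^{(n_2+s)/2}$. Comparing exponents gives $n_2\le2(s-n_1)+s$, and so $n_1+n_2\le3s$.
\end{proof}

We now use several thresholds at once. Let $\ell=\lfloor\log_2m\rfloor+1\le2\sqrt m$. For $1\le l\le\ell$, let $K_l$ be the least $K\ge2$ with $3\mu(K)\le2^{-l}m$. It exists because \eqref{eq:mu} is a closed condition on $K$, and we have $K_1\le\dots\le K_\ell$. Let $\Pi_{l,j}$ be the orthogonal projector onto the span of those columns among $\bv r_0,\dots,\bv r_j$ that are selected at threshold $2K_l^2$, and let $\Pi_{0,j}=I$. Since $\mu(K_\ell)=0$, Lemma~\ref{lem:count} gives $\Pi_{\ell,j}=0$. With $T_l=\min(2K_l^2,\|R\|)$ we thus have
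\begin{equation}\label{eq:chain}
\bv r_j=\sum_{l=0}^{\ell-1}\bv d_{l,j},\qquad\bv d_{l,j}=(\Pi_{l,j}-\Pi_{l+1,j})\bv r_j,\qquad\|\bv d_{l,j}\|\le2T_{l+1}.
\end{equation}
For each level $l$, orthonormalize $\bv d_{l,0},\bv d_{l,1},\dots$ in this order, skipping dependent vectors. All of this depends only on $f$, $E$ and $\tau$, and can be done in advance. Step $j$ of the algorithm is as follows.
\begin{enumerate}
\item For each $l$ such that $\bv d_{l,j}$ yields a new orthonormal vector $\boldsymbol\xi$, compute $AX\boldsymbol\xi$ with accuracy $\theta/T_{l+1}$ and store the result. Only $X_j$ is needed for this.
\item Expand each $\bv d_{l,j}$ in the orthonormal vectors of level $l$. Let $\bv a_j$ be the corresponding combination of the stored products, summed over $l$.
\item Compute $\bv g_j$ from \eqref{eq:feedback} and $\bv x_{j+1}$ from \eqref{eq:alg}.
\end{enumerate}

\begin{theorem}\label{thm:upper}
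Let $W(A)\subset E$. Whatever the errors in the products, within their stated accuracies, the algorithm returns $\bv y$ with $\|\bv y-f(A)\bv v\|\le\tau$. It makes at most $3m$ products. For every $K\ge2$, at most $18\mu(K)$ of them are more accurate than
$$
\eps_K=\frac1{200\,m^4K^2}.
$$
Moreover, $\cN(\eps_K,\tau)\le3\mu(K)$.
\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:chain}, level $l$ contributes to $\bv a_j$ an error of at most
$$
\frac\theta{T_{l+1}}\sum_{\boldsymbol\xi}|\boldsymbol\xi^*\bv d_{l,j}|\,\|X\boldsymbol\xi\|\le\frac\theta{T_{l+1}}\|\bv d_{l,j}\|\,\|X_j\|_F\le2\theta\|X_j\|_F .
$$
There are $\ell\le2\sqrt m$ levels, so Lemma~\ref{lem:error} applies.

Level $0$ uses at most $m$ products. For $l\ge1$, the vectors $\bv d_{l,j}$ lie in the span of the columns selected at the thresholds $2K_l^2$ and $2K_{l+1}^2$. By Lemma~\ref{lem:count}, level $l$ then uses at most $\frac32\,2^{-l}m$ products. Hence the levels from $l$ on use at most $3\cdot2^{-l}m$ products in all. A product of level $l$ is more accurate than $\eps_K=\theta/(2K^2)$ only if $K_{l+1}>K$. If $l$ is the first such level, then $3\mu(K)>2^{-l-1}m$, and so $3\cdot2^{-l}m<18\mu(K)$.

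For the last claim use the single threshold $2K^2$. Compute $AX\bv r_j$ exactly for the at most $3\mu(K)$ selected columns. Every other column is a combination of earlier selected ones plus a remainder $\bv d$ of norm at most $2K^2$. Replacing $AX\bv d$ by $A_0X\bv d$ causes an error of at most $\theta\|X_j\|_F$, and Lemma~\ref{lem:error} applies again.
\end{proof}

Together, Corollary~\ref{cor:lower} and Theorem~\ref{thm:upper} characterize $\cN(\eps,\tau)$. They also show that the algorithm is optimal at all accuracies at once. To make this precise, assign to a product of accuracy $\eps$ the \emph{cost} $\log_+(1/\eps)$. This is proportional to its number of digits, or to the work of a linearly convergent inner iteration.

\begin{cor}\label{cor:opt}
For every $\eps\le(20m)^{-8}$, the algorithm makes at most $18\,\cN(\eps,\tau)$ products more accurate than $\eps^3$. If a list of accuracies fixed in advance, of total cost $\mathcal C$, allows some algorithm to guarantee the error $\tau$, then the total cost of our algorithm is at most $54\,\mathcal C+72\,m\log(20m)$.
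\end{cor}

\begin{proof}
Take $K=\eps^{-5/4}$. Then $K\ge6\sqrt m$ and $\eps_K\ge\eps^3$, while $\omega(4/K)\le\eps$ by \eqref{eq:omega}. This gives the first claim. The total cost of a list is the integral over $k>0$ of the number of its entries below $e^{-k}$. For our algorithm this number is at most $3m$, and for $k\ge24\log(20m)$ it is at most $18\,\cN(e^{-k/3},\tau)$. For the other list it is at least $\cN(e^{-k},\tau)$. Integration gives the second claim.
\end{proof}

\begin{exm}
For $f(z)=(\psi(w_0)-z)^{-1}$ with $|w_0|>1$ we have $b_j=w_0^{-j-1}$. Each $\Gamma_s$ has rank one, and $\mu(K)\sim\log(1/\tau)/\log(K|w_0|)$ as $\tau\to0$. This is the count familiar from iterative refinement and from reliable residual updates \cite{SV}. The algorithm can be seen as an extension of these techniques to functions that have no residual.
\end{exm}

For functions with a branch cut, the Hankel matrices have infinite rank and the count is quite different.

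\begin{cor}\label{cor:frac}
Let $f(z)=z^{-\alpha}$ with $0<\alpha<1$, and let $E=[1,\kappa]$ with $\kappa\ge100$, so that accuracies are measured in units of $(\kappa-1)/4$. Put $L=\log(1/\tau)$ and
$$
\nu(k)=\frac{L^2}k\log\Bigl(1+\frac{k\sqrt\kappa}L\Bigr).
$$
There is a constant $c$ such that, whenever $c\log(\kappa L)\le k\le L/c$,
$$
\nu(k)/c\le\cN(e^{-k},\tau)\le c\,\nu(k).
$$
In this range the algorithm makes $O(\sqrt\kappa L)$ products, at most $c\,\nu(k)$ of which are more accurate than $e^{-k}$, and its total cost is
$$
O\bigl(\sqrt\kappa\,L\log(\kappa L)+L^2\log^2\kappa\bigr).
$$
For $L$ large enough in terms of $\kappa$, every sufficient list of accuracies fixed in advance has cost $\Omega(L^2\log^2\kappa)$. All constants depend only on $\alpha$.
\end{cor}

\noindent The proof is in the appendix. For $k\le L/\sqrt\kappa$ we have $\nu(k)\asymp\sqrt\kappa L$. So knowing $A$ to this many digits does not reduce the order of the number of products needed by the Lanczos method. For larger $k$ the count falls almost like $1/k$, and here \eqref{eq:geom} is no longer optimal. Its total cost is about $L^2/(2\log\rho)\approx\sqrt\kappa L^2/4$, against the optimal order $L^2\log^2\kappa$.

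\section{Conclusions}\label{sec:concl}

The total number of products used by a Krylov method for $f(A)\bv v$ is governed by the decay of the Faber coefficients of $f$. We have shown that the number of \emph{accurate} products needed is governed by the singular values of their Hankel matrices. The same quantity decides how much an explicit approximation of $A$ can help, and one recurrence attains the optimum at every level of accuracy.

These are worst-case results over the matrices with field of values in $E$, so they do not exclude superlinear convergence for a particular matrix. The accuracy of $A_0$ is measured in norm, and shifted solves with $A$ itself count as the products they require. Only the products with $A$ are treated as inexact. The factor $m^4$ has not been optimized, and we report no numerical experiments. A floating point analysis, and a version that does not need $E$ in advance, are left open.

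\appendix
\section{Technical proofs}

\subsection*{Proof of Lemma \ref{lem:det}}

After deleting the first $s-1$ columns we may assume that $s=1$. A subscript $+$ will denote deletion of column $0$, and we set $g_j=0$ beyond the last column. Let $\vol(Z)^2=\det(ZZ^*)$ be the sum of the squared moduli of the maximal minors of $Z$, with the value $1$ if $Z$ has no rows. The minors of $B$ that do not involve $g$ also occur in $B'$. Group the others according to the matrix $Z$ of their remaining $r-1$ rows. It then suffices to prove that
\begin{equation}\label{eq:vol}
\sum_{a\ge1}\vol\begin{pmatrix}Z\\ g^{[a]}\end{pmatrix}^2\ge\frac12\vol\begin{pmatrix}Z_+\\ g_+\end{pmatrix}^2 .
\end{equation}
We may assume that the right-hand side is not zero. Then $Z_+$ has full row rank, and the right-hand side equals $\frac12\vol(Z_+)^2|g_+x|^2$ for a unit vector $x=(x_1,x_2,\dots)^T$ in $\ker Z_+$.

Let $h=(h_1,h_2,\dots)^T$ be the solution of least norm of $Z_+h=z_0$, where $z_0$ is column $0$ of $Z$, and put $\eta^2=1+\|h\|^2$. Then $\vol(Z)=\eta\vol(Z_+)$. The vectors
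$$
y=\begin{pmatrix}0\\ x\end{pmatrix},\qquad y'=\begin{pmatrix}1\\ -h\end{pmatrix}
$$
lie in $\ker Z$, are orthogonal, and have norms $1$ and $\eta$. Hence the term with index $a$ in \eqref{eq:vol} is at least
$$
\vol(Z_+)^2\bigl(\eta^2|g^{[a]}y|^2+|g^{[a]}y'|^2\bigr).
$$
Now $g^{[a]}y=\sum_ix_ig_{a+i}$ and $g^{[a]}y'=g_a-\sum_ih_ig_{a+i}$. The double sums in the following expression therefore cancel, leaving
$$
\sum_{a\ge1}x_a\,g^{[a]}y'+\sum_{a\ge1}h_a\,g^{[a]}y=g_+x .
$$
Since $\|x\|^2+\|h\|^2/\eta^2\le2$, the Cauchy--Schwarz inequality gives \eqref{eq:vol}. \qed

\subsection*{Proof of Corollary \ref{cor:rate}}

By \eqref{eq:bj}, the series $b(w)=\sum b_jw^j$ differs from $f(\psi(w))\psi'(w)$ by a function analytic in $|w|>1$. So $b$ has radius of convergence $\rho$ and radius of meromorphy $\rho_*$. Truncating \eqref{eq:bj} gives $q(\eps)\le1/\rho$.

For the lower bound assume $\rho_*<\infty$. Hadamard's theorem \cite{hadamard} states that
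$$
\limsup_{N\to\infty}\bigl|\det(b_{N+i+j+1})_{i,j=0}^{r-1}\bigr|^{1/N}=\frac1{R_0R_1\cdots R_{r-1}},
$$
where $R_j$ is the radius of the largest disk about $0$ in which $b$ is meromorphic with at most $j$ poles. We have $R_j\le\rho_*$, and an $r\times r$ minor is bounded by the product of the $r$ largest singular values. Applying this to $b(\gamma w)$, we obtain from Theorem~\ref{thm:lower}
$$
q(\eps)\ge(t/\sqrt2)^{1/r}\,\gamma/\rho_*
$$
for all $r$ and all small $t$. Let $r\to\infty$, and then $t\to0$.

Finally, let $1<R<\rho_*$. Write $f$ as the sum of a function analytic on $\overline{G_R}$ and a rational function with $d$ poles $z_i$, counted with multiplicity, all at distance at least $\delta>0$ from $E$. The first part is approximated with error $O(R^{-n})$ by $n$ products. The second requires $d$ solves with the matrices $z_iI-A$. For $\eps<\delta$, the stationary iteration preconditioned by $z_iI-A_0$ reduces the error by the factor $\eps/\delta$ with each product. Thus $\lceil n\log R/\log(\delta/\eps)\rceil$ products per solve give a total error $O(R^{-n})$, and
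$$
\log q(\eps)\le-\frac{\log R}{1+d\log R/\log(\delta/\eps)} .
$$
Let $\eps\to0$, and then $R\to\rho_*$. \qed

\subsection*{Proof of Corollary \ref{cor:frac}}

Map $[1,\kappa]$ onto $[-2,2]$ by $z=1+\frac{\kappa-1}4(2-x)$, and put $a=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. In the formula $z^{-\alpha}=\frac{\sin\pi\alpha}\pi\int_0^\infty u^{-\alpha}(u+z)^{-1}du$ substitute
$$
u=\frac{\kappa-1}4\,\frac{(a-\zeta)(a^{-1}-\zeta)}\zeta,\qquad0<\zeta<a .
$$
Then $u+z=\frac{\kappa-1}4(\psi(1/\zeta)-x)$, and the generating function of the $P_j$ gives
$$
b_{j+1}=\int_0^a\zeta^j(1-\zeta^2)\,d\lambda,\qquad d\lambda=\frac{\sin\pi\alpha}\pi\,u^{-\alpha}\,d\zeta .
$$
Since $u\ge a-\zeta$, the measure $\lambda$ has mass at most $1$. Hence $|b_{j+1}|\le a^j\le e^{-2j/\sqrt\kappa}$, and $m=O(\sqrt\kappa L)$ for $L\ge\log\kappa$.

Put $\zeta=\tanh(h/2)$, so that $0<h<h_0=\log\sqrt\kappa$. The vectors $\bv k_h=\sqrt{1-\zeta^2}\,(1,\zeta,\zeta^2,\dots)^T$ satisfy
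$$
\Gamma_s=\int\zeta^s\,\bv k_h\bv k_h^T\,d\lambda,\qquad\bv k_h^T\bv k_{h'}=\sech\frac{h-h'}2 .
$$
In particular $\|\Gamma_s\|\le1$. We always have $\log(1/\zeta)\ge2e^{-h}$. For $1\le h<h_0$ we also have $\log(1/\zeta)\le3e^{-h}$, $u\le\kappa$ and $d\zeta\ge\kappa^{-1/2}dh$, so that $d\lambda\ge\frac{\sin\pi\alpha}\pi\kappa^{-3/2}dh$.

We claim that
\begin{equation}\label{eq:munu}
\mu(e^k)\asymp\nu(k)\qquad\text{for }1\le k\le L/4,
\end{equation}
provided that $L$ is at least a large multiple of $\log\kappa$. Write $\chi=k\sqrt\kappa/L$, so that $\nu(k)=\sqrt\kappa L\log(1+\chi)/\chi$.

\emph{Upper estimate.}
If $\chi<1$, then $\mu\le m=O(\nu(k))$. Otherwise let $s=\lceil c'\nu(k)\rceil$ with a constant $c'\ge2$, and put
$$
\Lambda=\max\bigl(1,\log(\sqrt\kappa L/s)\bigr)\le2\log(1+\chi),\qquad n=\lceil L\rceil .
$$
Let $B$ be the Blaschke product whose zeros correspond to the points $h_i=h_0-i/n$, $0\le i\le\lceil\Lambda n\rceil$. Its degree is $r=O(\Lambda L)$. Restrict the quadratic form of $\Gamma_s$ to the coefficient vectors of the functions in $BH^2$, a subspace of codimension $r$ in the Hardy space. This gives
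$$
\sigma_{r+1}(\Gamma_s)\le\sup_{0<\zeta<a}\zeta^s|B(\zeta)|^2,\qquad |B(\zeta)|=\prod_i\Bigl|\tanh\frac{h-h_i}2\Bigr| .
$$
If $h\ge h_0-\Lambda$, then at least $n$ of the $h_i$ lie within distance $1$ of $h$, and $|B|^2\le4^{-n}\le\tau$. If $h<h_0-\Lambda$, then $\zeta^s\le\exp(-2se^\Lambda/\sqrt\kappa)\le\tau$. So the left-hand side of \eqref{eq:intro} is at most $rL=O(k\nu(k))$. This is at most $sk$ when $c'$ is large.

\emph{Lower estimate.}
Let $s=\lfloor\nu(k)/500\rfloor$ and $\Lambda=\max(1,\frac12\log(1+\chi))$, so that $\Lambda\le h_0-1$. On $I=[h_0-\Lambda,h_0]$ the inequality $\sqrt{1+\chi}\,\log(1+\chi)\le\chi$ gives
$$
\zeta^s\ge\exp(-3se^\Lambda/\sqrt\kappa)\ge e^{-L/8}.
$$
Hence $\Gamma_s\succeq e^{-L/4}\int_I\bv k_h\bv k_h^T\,dh$. The last operator has the same nonzero eigenvalues as the integral operator on $L^2(I)$ with kernel $\sech((h-h')/2)$, whose Fourier symbol is $2\pi\sech(\pi\xi)$. A step function on $r$ equal cells of $I$ has at least the fraction $4/\pi^2$ of its energy in the band $|\xi|\le\pi r/\Lambda$. The $r$th eigenvalue is therefore at least $\frac8\pi\sech(\pi^2r/\Lambda)\ge e^{-\pi^2r/\Lambda}$.

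For $r=\lfloor\Lambda L/40\rfloor\ge\Lambda L/50$ we obtain $\sigma_r(\Gamma_s)\ge e^{-L/2}$. Since $k\le L/4$, the left-hand side of \eqref{eq:intro} is at least $rL/4\ge\Lambda L^2/200$, whereas $sk\le\Lambda L^2/250$. Thus $\mu(e^k)>s$, and \eqref{eq:munu} is proved.

\emph{Conclusion.}
The function $\nu(k)$ is decreasing and $k\nu(k)$ is increasing, so multiplying $k$ by a constant changes $\nu(k)$ by a bounded factor. In the stated range, $\log m$ is a small fraction of $k$. Apply Corollary~\ref{cor:lower} with $K=8e^k$, recalling that $\omega(t)=2t$, and Theorem~\ref{thm:upper} with $\eps_K=e^{-k}$. By \eqref{eq:munu}, this gives the bounds on $\cN$ and on the number of accurate products.

No product is more accurate than $\theta/\|R\|\ge e^{-2L}$. Therefore the total cost is at most a constant multiple of
$$
m\log(\kappa L)+\int_0^{2L}\nu(k)\,dk=m\log(\kappa L)+L^2\int_0^{2\sqrt\kappa}\frac{\log(1+\chi)}\chi\,d\chi ,
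$$
and the last integral has order $\log^2\kappa$. Integrating the lower bound for $\cN(e^{-k},\tau)$ over $c\log(\kappa L)\le k\le L/c$ gives the final claim in the same way. \qed

\end{document}
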